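# Blind Recovery of Sparse Signals from Subsampled Convolution without Random Dictionaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Near optimal guarantees for recovering two sparse signals from their convolution have required sparsity over random or generic dictionaries. In the standard basis, where spike trains and multipath channels are sparse, only additional information such as a short filter support or multiple channels has been known to suffice at high sparsity. We show that no such information is needed. Let one signal be a random spike train of length $n$ with about $s$ spikes, where $\mathrm{polylog}(n)\le s\le n/\mathrm{polylog}(n)$. Let the other be any filter with at most $(2-o(1))s$ nonzero taps at unknown positions, subject to deterministic conditioning assumptions. Then $s\,\mathrm{polylog}(n)$ random Fourier samples of the convolution determine both signals among all sparse, spectrally flat pairs, up to the unavoidable symmetries. Recovery is exact without noise and Lipschitz stable with noise. The sample complexity and the upper limit on $s$ are optimal up to logarithmic factors, and the constant 2 is sharp. The main tool is a pairing formula that evaluates the correlation of one random spike train with the convolution of three adversarial sparse vectors. The guarantee is information theoretic.

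## 1 Introduction

In blind deconvolution one observes $u*v$ and seeks both $u$ and $v$. In seismic imaging, acoustics and wireless communications, a natural prior is that both factors consist of spikes at unknown positions. The first question about this prior is whether it determines the solution.

Most of the theory replaces the standard basis by a random one. Ahmed, Recht and Romberg [1] obtained near optimal recovery for signals in known subspaces, one of which is random. Ling and Strohmer [2] allowed sparsity over a random dictionary. Lee, Li, Junge and Bresler [3], using [4], reached near optimal sample complexity for two sparse, spectrally flat signals from subsampled data, when both dictionaries are Gaussian. The sharp algebraic identifiability results [5, 6] assume generic dictionaries. These hypotheses exclude the standard basis, where the known results point the other way: Choudhary and Mitra [7] constructed large families of sparse pairs that are not identifiable.

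Positive results in the standard basis use more information. Short-and-sparse deconvolution [8] assumes that the filter lies in a known window of length $p$, and that the spike density is bounded by a negative power of $p$. Multichannel methods [9, 10] observe one filter convolved with many spike trains. To our knowledge, no previous result gives even uniqueness for a single convolution with two unrestricted, unknown supports of size well above $\sqrt n$. At such sparsity the convolution is dense, and each of its entries mixes many products of spikes.

We prove uniqueness and stability for sparsity up to $n/\mathrm{polylog}(n)$. Only one factor is random. The other is a fixed filter with an arbitrary support.

| | Signal model | Random or generic object | Data |
|---|---|---|---|
| [1] | known subspaces | one subspace | $n\ge s\,\mathrm{polylog}(n)$ |
| [3] | two unknown supports | both dictionaries | $s\,\mathrm{polylog}(n)$ time samples |
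| [5, 6] | two unknown supports | both dictionaries | $n\ge Cs$ |
| [8] | short filter, spike train | spike train | $n\ge\mathrm{poly}(p)$ |
| This work | two unknown supports, standard basis | spike train | $s\,\mathrm{polylog}(n)$ Fourier samples |

*Table 1: Single-channel guarantees. Unlike [1, 3, 8], we do not propose an algorithm beyond exhaustive search.*

The difficulty is that the competing pairs have more entropy than the spike train, so a union bound over them fails. We show that any competitor must correlate with a few shifts of $v$. These correlations have a short description, and they nearly determine the competitor. The argument combines Maurey's empirical method [11] with a self-normalized exponential inequality (cf. [12]), averaged over a data-dependent distribution as in PAC-Bayesian analysis [13]. We also use the uncertainty principle for random sets [14] and the level-set arguments of [15, 16].

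Another line of research concerns the related problem of recovering one sparse signal from its periodic autocorrelation. Bendory and Edidin [17] conjectured generic uniqueness at linear sparsity. Ghosh and Rigollet [18] proved local results at near linear sparsity for symmetric signals. See [19] for recent work on stability. We do not address that problem.

Section 2 formulates the problem. Section 3 states the results and reduces them to three propositions. Section 4 contains the proofs, and Section 5 concludes.

## 2 Problem Statement

### 2.1 Notation

Signals are real functions on a finite abelian group $G$ of order $n\ge8$, for example a periodic grid of any dimension. We write $*$ for convolution, $e_x$ for the standard basis vectors, $\tau_xf=e_x*f$, and $\tilde f(x)=f(-x)$. The vector $f_J$ equals $f$ on $J$ and vanishes elsewhere. Powers and absolute values of vectors are entrywise.

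The Fourier transform is $\hat f(\chi)=\sum_xf(x)\overline{\chi(x)}$, and $\mu$ is the uniform probability measure on $\hat G$. The symbol $\|\cdot\|$ denotes the $\ell_2$ norm on $G$ or $G\times G$, and the $L_2(\mu)$ norm on $\hat G$. Thus $\|f\|=\|\hat f\|$.

A single parameter $M\ge\log n$ controls all conditioning assumptions, and we set $\theta=1/M$. The main case is $M=\mathrm{polylog}(n)$. We write $X\lesssim Y$ or $X=O^*(Y)$ if $|X|\le M^CY$ for an absolute constant $C$. When this notation appears in a hypothesis, the exponents in the conclusion may depend on the exponent in the hypothesis.

An event holds *with high probability* if it fails with probability at most $C\exp(-M^2/C)$. This notion is preserved under intersections of $n^{O(1)}$ events.

### 2.2 Measurement model

Let $\Omega\subset\hat G$ contain each frequency independently with probability $m/n$. We observe
$$
b=m^{-1/2}\,\widehat{u*v}\,\big|_\Omega+z,
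$$
where the noise $z$ is arbitrary. Put $\|d\|_\Omega^2=m^{-1}\sum_{\chi\in\Omega}|\hat d(\chi)|^2$. The case $m=n$ is full observation of the convolution.

We subsample in frequency, whereas [3] subsamples in time. This is necessary for our class of filters: if $u=e_0$, an unsampled spike is invisible in the time domain.

Scaling the factors, shifting them in opposite directions, and exchanging them all preserve the convolution. We therefore measure the error of a pair $(f,g)$ by
$$
\operatorname{dist}(f,g)=\min_{x\in G}\min\big\{\|f\otimes g-\tau_xu\otimes\tau_{-x}v\|,\ \|g\otimes f-\tau_xu\otimes\tau_{-x}v\|\big\}.
$$

### 2.3 Priors on signals

The decoder knows only that both factors belong to
$$
\mathcal P=\{f:\ \|f\|_0\le(2-\theta)s,\ \ \|\hat f\|_\infty\le M\}.
$$
This is a normalized form of the sparsity and spectral flatness prior of [3], with the identity as dictionary.

**The spike train** is $v(x)=\varepsilon_x\xi_x/\sqrt s$. The $\varepsilon_x$ are Bernoulli$(s/n)$, and the $\xi_x$ are copies of a symmetric variable $\xi$ with
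$$
\mathbb E\xi^2=1,\qquad|\xi|\le M,\qquad\mathbb P(|\xi|\le\eta)\le M\eta\quad(\eta>0).
$$
These variables and $\Omega$ are independent. The model covers random signs and, after a negligible truncation, Gaussian amplitudes. We write $T$ for the support of $v$.

**The filter** $u$ is deterministic. We call it *admissible* if $u\in\mathcal P$, $\|u\|=1$, and

- **(F1)** $\|u*k\|\ge\|k\|/M$ for all $3s$-sparse $k$;
- **(F2)** $\int(|\hat u|+s^{-1/2})^{-1}\,d\mu\le M$.

Condition (F1) is a stability condition for sparse deconvolution with a *known* filter. Condition (F2) excludes large stop bands. It implies
$$
\mu\{|\hat u|\le\eta\}\le2M\eta\qquad(\eta\ge s^{-1/2}).\tag{1}
$$
Both conditions hold if $|\hat u|\ge1/M$ everywhere. We make no assumption on the positions of the taps, their peakedness, or the coherence between shifts of $u$.

## 3 Main Results

**Theorem 3.1.** *There is an absolute constant $\beta$ such that the following holds. Suppose that*
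$$
s\ge M^\beta,\qquad M^\beta s\le m\le n,
$$
*and let $u$ be admissible. With probability at least $1-e^{-M}$, we have $v\in\mathcal P$ and*
$$
\operatorname{dist}(f,g)\le M^\beta\,\|f*g-u*v\|_\Omega\qquad\text{for all }f,g\in\mathcal P.\tag{2}
$$

In particular, every least squares solution over $\mathcal P\times\mathcal P$ has error at most $2M^\beta\|z\|_2$. The probability refers to a fixed filter. The conclusion is uniform over the competitors and the noise.

Random filters are admissible after an adjustment of $M$, which gives the following result.

**Corollary 3.2.** *Let $u$ and $v$ be independent spike trains as in Section 2.3. Under the conditions on $s$ and $m$ in Theorem 3.1, with a larger absolute constant $\beta$, inequality (2) holds with probability at least $1-1/M$.*

**Remark 3.3 (optimality).**

1. The number $2-\theta$ in the definition of $\mathcal P$ cannot be replaced by $2+\theta$. Take $u$ proportional to $e_0+\frac12e_x$ with $x\ne0$. This filter is admissible. The inequivalent pair $(e_0,u*v)$ has the same convolution and would satisfy the prior with high probability.
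2. If $2|\Omega|<|T|$, some nonzero vector supported on $T$ has no energy on $\Omega$. Recovery then fails even for known $u$. So the bounds on $m$ and the upper limit on $s$ are optimal up to powers of $M$.
3. Take $m=n$ and apply (2) to $(u,v+\eta k)$ with $\eta\to0$. This gives $\|u*k\|\ge M^{-\beta}\|k\|$ for all $(s/2)$-sparse $k$. Hence a condition of the form (F1) is necessary.

The rest of this section reduces Theorem 3.1 to three propositions. Throughout, $\Delta=\min(s,m/s)\ge M^\beta$, so that $s/n\le1/\Delta$. We use a threshold
$$
\kappa=M^{-A},\qquad\text{with }A\text{ sufficiently large and }\Delta\ge\kappa^{-20}.
$$
Exponents hidden in $\lesssim$ never depend on $A$ or $\beta$.

### 3.1 A pairing formula

Let $[w]$ be the vector obtained by rounding every entry of $w$ toward zero to a multiple of $\kappa$. Call $f$ *compressible* if $\|f\|\lesssim1$ and $\|f\|_1\lesssim\sqrt s$. For such $f$ define
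$$
c_f=[f*\tilde v].
$$
Since $(f*\tilde v)(x)=\langle f,\tau_xv\rangle$, this vector records the large correlations of $f$ with shifts of $v$. A *mask* is a real vector $\phi$ whose Fourier transform takes values in $\{0,1\}$. Masks are even, and $e_0$ is a mask. Below, $\{i,j,k\}=\{1,2,3\}$.

**Theorem 3.4.** *Let $\Phi$ be a deterministic family of masks with $\log|\Phi|\lesssim\kappa^4s$. With high probability,*
$$
\langle v,\phi*f_1*f_2*f_3\rangle=\sum_{i=1}^3(\phi*c_{f_i}*f_j*f_k)(0)+O^*(\sqrt\kappa)\tag{3}
$$
*for all $\phi\in\Phi$ and all compressible $f_1,f_2,f_3$ such that the vectors $\phi*f_j*f_k$ and $\phi*f_1*f_2*f_3$ have norm $\lesssim1$.*

The vectors $f_i$ may depend on $v$. Formula (3) resembles Wick's formula for a Gaussian fourth moment: the form can be large only through a pairing of $v$ with one factor.

### 3.2 From subsampled data to stable recovery

A *perturbation* is a pair $(h,k)$ of $4s$-sparse vectors with $\|\hat h\|_\infty,\|\hat k\|_\infty\le M^3$. Its size and residual are
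$$
\delta=\|h\|+\|k\|,\qquad d=(u+h)*(v+k)-u*v.
$$

**Proposition 3.5 (subsampling).** *With high probability, every perturbation with $\delta\ge n^{-5}$ satisfies $\|d\|\lesssim\|d\|_\Omega+\delta\Delta^{-1/2}$.*

**Proposition 3.6 (localization).** *With high probability the following holds for all $f,g\in\mathcal P$ with $\|f*g-u*v\|\le\sqrt\kappa$. After a possible exchange of $f$ and $g$, there are $x\in G$ and $\lambda\in\mathbb R$ with $(2M)^{-1}\le|\lambda|\le2M$ such that*
$$
\|\lambda\tau_xf-u\|+\|\lambda^{-1}\tau_{-x}g-v\|\lesssim\kappa^{1/400}.
$$

**Proposition 3.7 (local stability).** *With high probability, $\delta\le\kappa^{-3}\|d\|_\Omega$ for every perturbation with*
$$
\delta\le\kappa/4,\qquad\langle k,v\rangle=0,\qquad|\operatorname{supp}k\setminus T|\le(1-\theta/2)s.
$$

*Proof of Theorem 3.1.* Fix $\kappa_1=M^{-A_1}$ for which Proposition 3.7 holds. Choose $\kappa_2=M^{-A_2}$ so small that the error in Proposition 3.6 is at most $\kappa_1/100$. Then take $\beta\ge20A_2$. Lemma 4.1(a) below gives $v\in\mathcal P$.

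If $\|f*g-u*v\|_\Omega>\kappa_2$, then (2) holds because $\operatorname{dist}(f,g)\le M^2+2$. Otherwise $\|f*g-u*v\|\le\sqrt{\kappa_2}$. This follows from Proposition 3.5 applied to $(f-u,g-v)$, and is immediate if that pair has size below $n^{-5}$.

Apply the symmetry given by Proposition 3.6. Then rescale the two factors by reciprocal numbers close to one, so that $k=g-v$ is orthogonal to $v$. With $h=f-u$, we obtain a perturbation of size $\delta\le\kappa_1/4$.

By Lemma 4.1(c), $g$ vanishes at fewer than $\theta s/8$ points of $T$. Therefore
$$
|\operatorname{supp}k\setminus T|\le(2-\theta)s-(1-\theta/10-\theta/8)s\le(1-\theta/2)s.
$$
Proposition 3.7 now gives $\operatorname{dist}(f,g)\le3\delta\le3\kappa_1^{-3}\|f*g-u*v\|_\Omega$. ∎

## 4 Proofs

### 4.1 Preliminaries

We use three standard tools besides the inequalities of Bernstein and Hoeffding.

*Chernoff's bound.* Let $J$ contain each element of a finite set independently with probability $p$. For a deterministic family of at most $e^H$ sets $E$, with high probability all of them satisfy
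$$
\tfrac12p|E|-H-M^2\le|J\cap E|\le2p|E|+H+M^2.\tag{4}
$$

*Maurey's method.* Let $\|f\|_1\le\rho$. Let $Z$ equal $\operatorname{sgn}f(x)\,e_x$ with probability $|f(x)|/\rho$, and zero with the remaining probability. An *$N$-sample* of $f$ is $\sigma=(\rho/N)(Z_1+\dots+Z_N)$, where the $Z_l$ are independent copies of $Z$. It has mean $f$ and takes values in a set of size at most $(2n+1)^N$ that depends only on $\rho$ and $N$. For every fixed $w$,
$$
\mathbb E\big((\sigma-f)*w\big)^2\le\frac\rho N\,|f|*w^2\quad\text{entrywise}.\tag{5}
$$
Hoeffding's inequality and a union bound over frequencies give the following approximation property.

**(M)** For $\rho,\gamma>0$ there is a deterministic family, of logarithmic size $\lesssim1+\rho^2/\gamma^2$, that contains for every $\|f\|_1\le\rho$ a vector $\sigma$ with $\|\hat\sigma-\hat f\|_\infty\le\gamma$.

The same holds with $G$ and $\hat G$ exchanged, and for complex vectors by separating real and imaginary parts.

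*Talagrand's inequality* [20]. Let $Q$ be a convex, $\ell$-Lipschitz function of independent random signs. Then $\mathbb P(|Q-\operatorname{Med}Q|>y\ell)\le4e^{-y^2/16}$. Consequently, for $H\ge1$ and $Q\geq 0$,
$$
\mathbb P\big(Q<(\mathbb EQ^2)^{1/2}-C\ell\sqrt H\big)\le e^{-H}.\tag{6}
$$

The next lemma is proved in the Appendix. We work on its event from now on.

**Lemma 4.1.** *With high probability:*

**(a)** *$\big||T|-s\big|\le\theta s/10$ and $\|\hat v\|_\infty\le M/2$. Moreover $\|v\|^2-1$, $\|u*\tilde v\|_\infty$, and all Fourier coefficients of $v^2$ at nontrivial characters are $O^*(s^{-1/2})$.*

**(b)** *$|T\cap(T+x)|\lesssim s/\Delta$ for all $x\ne0$.*

**(c)** *$\|v_J\|\gtrsim1$ for all $J\subset T$ with $|J|\ge\theta s/8$.*

**(d)** *If $\hat w$ is supported on $B$, then $\|w_{T+x}\|^2\lesssim(\mu(B)+s/n)\|w\|^2$ for all $x$. Dually, $\|\hat p\,1_B\|^2\lesssim(\mu(B)+s/n)\|p\|^2$ whenever $p$ is supported on $T$.*

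By (b), $|(v*\tilde v)(x)|\lesssim1/\Delta$ for $x\ne0$. Together with (a), this gives
$$
c_u=0,\qquad c_g=\lambda e_0\ \text{ with }|\lambda-1|\le2\kappa\ \text{ whenever }\|g-v\|\le\kappa/4.\tag{7}
$$

**Lemma 4.2.** **(i)** *If $f$ is compressible and $|\Lambda|\lesssim\kappa^{-2}$, then $\|(f*\tilde v)_\Lambda\|_1\lesssim1$. In particular, $\|c_f\|_0\lesssim\kappa^{-2}$ and $\|c_f\|_1\lesssim1$.*

**(ii)** *Let $\|c\|_0\lesssim\kappa^{-2}$. Suppose that $w$ vanishes on at least $\theta s/4$ points of $T+x$, and that $|E\cap(T+x)|\le\theta s/16$. Then*
$$
|c(x)|\lesssim\|(w-c*v)_{(T+x)\setminus E}\|.
$$

*Proof.* (i) We bound $\langle|f|,\sum_{x\in\Lambda}\tau_x|v|\rangle$. Points covered by exactly one set $T+x$ contribute at most $\|f\|_1\|v\|_\infty\lesssim1$. By Lemma 4.1(b), only $O^*(|\Lambda|^2s/\Delta)$ points are covered more than once. By Cauchy–Schwarz they contribute $O^*(|\Lambda|^2\Delta^{-1/2})\lesssim1$. Finally, $\|f*\tilde v\|\lesssim1$ bounds the support of $c_f$, which we may take as $\Lambda$.

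(ii) From the zeros of $w$ in $T+x$, remove $E$ and the sets $T+x'$ with $x'\in\operatorname{supp}c\setminus\{x\}$. By Lemma 4.1(b), at least $\theta s/8$ points remain. On them $w-c*v=-c(x)\tau_xv$. Apply Lemma 4.1(c). ∎

### 4.2 Proof of Theorem 3.4

Put $N=\lceil\kappa^4s\rceil$ and $w_i=\phi*f_j*f_k$. Let $\rho\lesssim\sqrt s$ be a deterministic bound on the norms $\|f_i\|_1$. For fixed $v$, draw independent $N$-samples $\sigma_i$ of the $f_i$, and set
$$
Y=\phi*\sigma_1*\sigma_2*\sigma_3-\sum_i\sigma_i*[w_i].
$$
The integer vector $[w_i]/\kappa$ has $\ell_1$ norm at most $\|w_i\|^2/\kappa^2\lesssim N$. Hence all possible values of $\pm Y$, over all choices of $\phi$ and the $f_i$, lie in one deterministic family of logarithmic size $\lesssim N$.

**Step 1: a self-normalized bound.** Let $V=v^2+1/n$. For real $y$ we have $e^{y-y^2/2}\le1+y+y^2/2$. The entries of $v$ are independent and centered, with variance $1/n$. So for deterministic $Y$ and $\lambda>0$,
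$$
\mathbb E\exp\Big(\lambda\langle v,Y\rangle-\tfrac{\lambda^2}2\langle V,Y^2\rangle\Big)\le1.
$$
Take $\lambda=N/\sqrt\kappa$ and a union bound over the family. With high probability, every member satisfies
$$
|\langle v,Y\rangle|\lesssim\frac N{\sqrt\kappa}\langle V,Y^2\rangle+\sqrt\kappa.\tag{8}
$$
Fix such a $v$. In the rest of this proof, $\mathbb E$ refers only to the samples $\sigma_i$.

**Step 2: the second moment.** We claim that $\mathbb E\langle V,Y^2\rangle\lesssim\kappa/N$. Lemma 4.1(a) and Parseval's identity give, for every $w\ge0$,
$$
\langle V,w\rangle\lesssim\frac{\|w\|_1}n+\frac1{\sqrt s}\int|\hat w|\,d\mu.\tag{9}
$$
Write $\zeta_i=\sigma_i-f_i$ and $r_i=w_i-[w_i]$. Then
$$
Y=\mathbb EY+\sum_i\zeta_i*r_i+\sum_i\phi*f_i*\zeta_j*\zeta_k+\phi*\zeta_1*\zeta_2*\zeta_3.
$$
It suffices to bound the eight terms separately. For the random terms, we apply (5) once for each factor $\zeta$ and then apply (9).

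- Since $\|[w_i]\|_1\lesssim1/\kappa$, we have $\|\mathbb EY\|\lesssim1/\kappa$. Also $\|V\|_\infty\lesssim1/s$. So the mean contributes $O^*(\kappa^{-2}/s)$.

- We have $\|r_i\|\lesssim1$ and $\|r_i^2\|\le\kappa\|r_i\|\lesssim\kappa$. Thus $|f_i|*r_i^2$ has $\ell_1$ norm $\lesssim\sqrt s$, and its transform has $L_1(\mu)$ norm at most $\|f_i\|\|r_i^2\|\lesssim\kappa$. Each first-order term contributes
$$
\frac\rho N\langle V,|f_i|*r_i^2\rangle\lesssim\frac1N\Big(\frac sn+\kappa\Big).
$$

- The vector $|f_j|*|f_k|*(\phi*f_i)^2$ has $\ell_1$ norm $\lesssim s$. Its transform has $L_1(\mu)$ norm at most $\|f_j\|\|f_k\|\|\phi*f_i\|^2\lesssim1$. Each second-order term contributes $O^*\big(sN^{-2}(s/n+s^{-1/2})\big)$.

- For $|f_1|*|f_2|*|f_3|*\phi^2$, the two norms are $\lesssim s^{3/2}$ and $\lesssim\sqrt s$. The last term contributes $O^*\big(s^2N^{-3}(s/n+s^{-1/2})\big)$.

Altogether,
$$
N\,\mathbb E\langle V,Y^2\rangle\lesssim\kappa^2+\kappa+\kappa^{-8}\Delta^{-1/2}\lesssim\kappa.
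$$
Averaging (8) gives $|\langle v,\mathbb EY\rangle|\lesssim\sqrt\kappa$. Equivalently,
$$
\langle v,\phi*f_1*f_2*f_3\rangle=\sum_i(f_i*\tilde v*[w_i])(0)+O^*(\sqrt\kappa).
$$

**Step 3: moving the rounding.** Put $q=f_i*\tilde v$. Then
$$
q*[w_i]-[q]*w_i=(q-[q])*[w_i]-[q]*r_i.
$$
By Lemma 4.2(i), the last term is $O^*(\kappa)$ at zero. Let $\Lambda=-\operatorname{supp}[w_i]$, so that $|\Lambda|\lesssim\kappa^{-2}$. The same lemma gives
$$
\|(q-[q])_\Lambda\|^2\le\kappa\|q_\Lambda\|_1\lesssim\kappa.
$$
By Cauchy–Schwarz, the first term is $O^*(\sqrt\kappa)$ at zero. This proves (3). ∎

We use Theorem 3.4 through the following consequence.

**Lemma 4.3.** *Let $p_1,q_1,p_2,q_2$ be compressible, and put*
$$
D=\sum_{l=1}^2p_l*q_l,\qquad W=\sum_{l=1}^2(c_{p_l}*q_l+c_{q_l}*p_l).
$$
*If (3) holds for $\phi$ and both triples $(\tilde W,p_l,q_l)$, then*
$$
\|\phi*W\|^2\lesssim\|D\|+\sqrt\kappa,\qquad\Big\|\sum_lc_{p_l}*c_{q_l}\Big\|^2\lesssim\|W\|+\kappa.
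$$

*Proof.* By Lemma 4.2(i), $W$ is compressible. Adding the two instances of (3) gives
$$
\langle\phi*W*v,D\rangle=(\phi*c_{\tilde W}*D)(0)+\|\phi*W\|^2+O^*(\sqrt\kappa).
$$
Both terms containing $D$ are $O^*(\|D\|)$, which proves the first bound.

Next, $W*\tilde v=2\sum_lc_{p_l}*c_{q_l}+O^*(\kappa)$ entrywise, and $\|W*\tilde v\|_\infty\le2\|W\|$. Thus $\sum_lc_{p_l}*c_{q_l}$ has supremum norm $\lesssim\|W\|+\kappa$. Its $\ell_1$ norm is $\lesssim1$. Now use $\|w\|^2\le\|w\|_\infty\|w\|_1$. ∎

### 4.3 Proof of Proposition 3.5

Condition on $v$. We have $\|h\|_1,\|k\|_1\le2\sqrt s\,\delta$ and $\|\hat d\|_\infty\lesssim\min(1,\sqrt s\,\delta)$. In (M), we round the $\ell_1$ bound up to a power of two. Only $O(\log n)$ values occur, so we may take a union bound over them and over the dyadic levels below.

Let $\gamma$ be dyadic with $\delta/n\le\gamma\le\|\hat d\|_\infty$. Use (M) to approximate $\hat h,\hat k$ by $\hat\sigma,\hat\sigma'$ within $\gamma/M^C$. For a suitable absolute $C$, the function
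$$
F=\hat\sigma\hat v+(\hat u+\hat\sigma)\hat\sigma'
$$
satisfies $\|F-\hat d\|_\infty\le\gamma/4$. The set $E=\{|F|>3\gamma/4\}$ therefore satisfies
$$
\{|\hat d|>\gamma\}\subset E\subset\{|\hat d|>\gamma/2\}.
$$
It belongs to a family that is independent of $\Omega$ and has logarithmic size $\lesssim s\delta^2/\gamma^2$. By (4),
$$
\gamma^2\mu\{|\hat d|>\gamma\}\lesssim\frac{\gamma^2|\Omega\cap E|}m+\frac{s\delta^2}m\lesssim\|d\|_\Omega^2+\frac{\delta^2}\Delta.
$$
Sum over the $O(\log n)$ levels. The remaining values of $|\hat d|$ contribute $O(\delta^2/n^2)$. ∎

### 4.4 Proof of Proposition 3.6

Write $a=c_f$, $c=c_g$ and $d=f*g-u*v$. The transforms of $u,v,f,g,a,c$ are all $O^*(1)$ in supremum norm. Apply Lemma 4.3 with $\phi=e_0$ to the pairs $(f,g)$ and $(-u,v)$. By (7),
$$
\|a*g+c*f-u\|\lesssim\kappa^{1/4},\qquad\|a*c\|\lesssim\kappa^{1/8}.\tag{10}
$$

**Step 1: a short description of $g$.** Put $\gamma=\kappa^{1/32}$ and $B=\{|\hat a|>\gamma\}$. Define $\psi_a$ by $\hat\psi_a=1_B/\hat a$. We claim that
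$$
\|g-c*v-u*\psi_a\|\lesssim\kappa^{1/96}.\tag{11}
$$

On $B$, the second bound in (10) gives $\|\hat c\,1_B\|\lesssim\kappa^{1/8}/\gamma$. The first then gives
$$
\|(\hat g-\hat u/\hat a)1_B\|\lesssim\kappa^{1/8}/\gamma^2=\kappa^{1/16}.
$$

Off $B$, put $X=(\hat g-\hat c\hat v)1_{B^c}$ and use the identity
$$
\hat u(\hat g-\hat c\hat v)=\hat g(\hat u-\hat c\hat f)+\hat c\hat d.
$$
With (10), it gives $\|\hat uX\|\lesssim\gamma$. Also $\|X\|_\infty\lesssim1$. Split the frequencies according to whether $|\hat u|\le\gamma^{2/3}$. By (1), $\|X\|\lesssim\gamma^{1/3}$. This proves (11).

**Step 2: only one shift survives.** Let $E_a=\{|u*\psi_a|>\kappa/\sqrt s\}$. Since $\|u*\psi_a\|\le1/\gamma$, we have $|E_a|\le s\kappa^{-3}$.

The vector $a$ lies in $\kappa\mathbb Z^G$ and has $\ell_1$ norm $\lesssim1$. So it belongs to a deterministic family of logarithmic size $\lesssim1/\kappa$. The filter $u$ is also deterministic. By (4), with high probability, for all such $a$ and all $x$,
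$$
|E_a\cap(T+x)|\lesssim s\kappa^{-3}/\Delta+1/\kappa.
$$
In particular, this intersection has at most $\theta s/16$ points.

On $(T+x)\setminus E_a$, the vector $u*\psi_a$ has norm at most $2\kappa$. By (11) and Lemma 4.2(ii), we get $|c(x)|\lesssim\kappa^{1/96}$ whenever $g$ has at least $\theta s/4$ zeros in $T+x$.

At most one $x$ fails this condition. Two such shifts would give, by Lemma 4.1(a) and (b),
$$
\|g\|_0\ge2(1-\theta/10-\theta/4)s-O^*(s/\Delta)>(2-\theta)s.
$$
Since $\|c\|_1\lesssim1$, there is an $x$ such that, with $\lambda=c(x)$,
$$
\|c-\lambda e_x\|\lesssim\kappa^{1/192}.
$$
Exchanging the roles of $f$ and $g$ gives $\|a-\lambda'e_{x'}\|\lesssim\kappa^{1/192}$ for some $\lambda'$ and $x'$.

**Step 3: conclusion.** By (10), $|\lambda\lambda'|\lesssim\kappa^{1/192}$. After exchanging $f$ and $g$ if necessary, $|\lambda'|\lesssim\kappa^{1/384}$. The first bound in (10) becomes
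$$
\|\lambda\tau_xf-u\|\lesssim\kappa^{1/384}.
$$
Since $\|u\|=1$ and $\|f\|\le M$, this forces $|\lambda|\ge1/(2M)$. Also $|\lambda|\le\|g\|\|v\|\le2M$.

Put $g'=\lambda^{-1}\tau_{-x}g$. Then
$$
u*(g'-v)=d-(\lambda\tau_xf-u)*g'
$$
has norm $\lesssim\kappa^{1/384}$. The vector $g'-v$ is $3s$-sparse, so (F1) completes the proof. ∎

### 4.5 Proof of Proposition 3.7

The normalized perturbation $h/\delta$ need not be spectrally flat. We first show that its peaks cannot be hidden from the residual.

**Lemma 4.4.** *There is an absolute constant $C_1$ such that, with high probability, every perturbation with $\delta\ge n^{-5}$ satisfies*
$$
\big\|\hat h\,1_{\{|\hat h|>M^{C_1}\delta\}}\big\|\lesssim\|d\|+\delta\sqrt{s/n}.
$$

*Proof.* Condition on $|v|$, so that only the signs of $v$ are random. Lemma 4.1(d) depends only on $T$.

Let $\gamma$ be dyadic with $\delta\le\gamma\le\|\hat h\|_\infty$. Choose $\sigma,\sigma'$ and $F$ as in Section 4.3, now with accuracy high enough that
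$$
\|\hat\sigma-\hat h\|_\infty\le\gamma/2,\qquad\|F-\hat d\|_\infty\le\gamma/100.
$$
These bounds hold on the event $\|\hat v\|_\infty\le M$. The pair $(\sigma,\sigma')$ lies in a deterministic family of logarithmic size $\lesssim s\delta^2/\gamma^2$. Put
$$
B=\{\gamma/2\le|\hat\sigma|\le3\gamma\}\supset\{\gamma\le|\hat h|<2\gamma\}.
$$

For fixed $(\sigma,\sigma')$, the quantity $Q=\|F1_B\|$ is a convex function of the signs. Since $\mathbb E\hat v(\chi)=0$ and $\mathbb E|\hat v(\chi)|^2=\|v\|^2\ge1/2$,
$$
\mathbb EQ^2\ge\gamma^2\mu(B)/8.
$$
By Lemma 4.1(d), the Lipschitz constant of $Q$ is $\lesssim\gamma s^{-1/2}(\mu(B)+s/n)^{1/2}$.

Apply (6) with a union bound over the family and the dyadic scales. With high probability, in all cases,
$$
\|d\|\ge Q-\frac\gamma{100}\sqrt{\mu(B)}\ge\frac\gamma4\sqrt{\mu(B)}-M^C\delta\Big(\sqrt{\mu(B)}+\sqrt{s/n}\Big).
$$
For $\gamma\ge8M^C\delta$, this gives $\gamma\sqrt{\mu(B)}\lesssim\|d\|+\delta\sqrt{s/n}$. Sum the squares over the $O(\log n)$ levels. ∎

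Now take a perturbation as in Proposition 3.7 with $\delta\ge n^{-5}$. We show that $\|d\|>\kappa^2\delta$. Suppose not, and put
$$
h'=h/\delta,\qquad k'=k/\delta,\qquad g=v+k.
$$
Then $d/\delta=h'*g+u*k'$. By (7), the vector $W$ of Lemma 4.3 for the pairs $(h',g)$ and $(u,k')$ is
$$
W=\lambda h'+c_{h'}*g+c*u,\qquad c=c_{k'},\quad|\lambda-1|\le2\kappa.
$$
By Lemma 4.4, we can write $W=W_1+W_2$ with $\|\hat W_1\|_\infty\lesssim1$ and $\|W_2\|\lesssim\kappa^2$.

**Step 1: a mask.** Put $R=\kappa^{-2}$. Use (M) to approximate $\hat h',\hat k'$ within $R$ by $\hat\sigma,\hat\sigma'$. Let $\hat\phi$ be the indicator of $\{|\hat\sigma|,|\hat\sigma'|\le2R\}$.

These masks form a deterministic family of logarithmic size $\lesssim\kappa^4s$. On the support of $\hat\phi$ we have $|\hat h'|,|\hat k'|\le3R$. Its complement has measure at most $2/R^2$. Therefore
$$
\|\phi*\tilde W*h'\|+\|\phi*\tilde W*k'\|\lesssim1+R\|W_2\|\lesssim1,\qquad\|W-\phi*W\|\lesssim\kappa^2.
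$$
Since $\hat g$ and $\hat u$ are $O^*(1)$, all hypotheses of Theorem 3.4 hold for the triples $(\tilde W,h',g)$ and $(\tilde W,u,k')$. Lemma 4.3 gives $\|W\|\lesssim\kappa^{1/4}$ and $\|c_{h'}\|\lesssim\kappa^{1/8}$. Hence
$$
\|h'+c*u\|\lesssim\kappa^{1/8}.\tag{12}
$$

**Step 2: the sparsity constraint.** Put $w=k'-c*v$, so that $\|w\|\lesssim1$. The identity
$$
d/\delta=(h'+c*u)*g+u*w-u*c*k
$$
and (12) give $\|u*w\|\lesssim\kappa^{1/8}$.

Split $\hat w$ according to whether $|\hat u|\le\kappa^{1/12}$. The part where $|\hat u|$ is larger has norm $\lesssim\kappa^{1/24}$. To the other part apply (1) and Lemma 4.1(d). We obtain
$$
\|w_{T+x}\|\lesssim\kappa^{1/24}\qquad\text{for all }x.
$$

For $x\ne0$, the support hypothesis on $k$ and Lemma 4.1(a) and (b) show that $k'$ vanishes on at least $\theta s/4$ points of $T+x$. Lemma 4.2(ii) gives $|c(x)|\lesssim\kappa^{1/24}$. Moreover, $c(0)=0$ because $\langle k,v\rangle=0$. Since $\|c\|_1\lesssim1$, it follows that $\|c\|\lesssim\kappa^{1/48}$.

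By (12), $\|h'\|\lesssim\kappa^{1/48}$. Then $u*k'=d/\delta-h'*g$ satisfies the same bound. The vector $k'$ is $3s$-sparse, so (F1) gives $\|k'\|\lesssim\kappa^{1/48}$. For large $A$, this contradicts $\|h'\|+\|k'\|=1$.

**Step 3: conclusion.** We have proved that $\|d\|>\kappa^2\delta$. Proposition 3.5 then gives $\|d\|_\Omega\ge2\kappa^3\delta$ for large $A$.

If $0<\delta<n^{-5}$, rescale $(h,k)$ to have size $n^{-5}$. All hypotheses are preserved. Only the quadratic term $h*k$ affects the ratio $\|d\|_\Omega/\delta$, and it changes this ratio by at most $8n^{-3}\le\kappa^3$. The proposition follows. ∎

### 4.6 Proof of Corollary 3.2

We check that $u/\|u\|$ is admissible when $M$ is replaced by a fixed power of $M$. Lemma 4.1(a) gives sparsity, flatness and $\|u\|\in[1/2,2]$.

For (F1), apply Proposition 3.7 with $u$ as the spike train, $e_0$ as the filter, $m=n$ and $k=0$. By homogeneity, $\|h*u\|\gtrsim\|h\|$ for every $4s$-sparse $h$.

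For (F2), fix $\chi$. Either the real or the imaginary part of $\hat u(\chi)$ has variance at least $1/2$. The absolute third moments of its summands add up to at most $M/\sqrt s$. The Berry–Esseen theorem gives
$$
\mathbb P(|\hat u(\chi)|\le\eta)\le C(\eta+M/\sqrt s).
$$
Integration yields $\mathbb E(|\hat u(\chi)|+s^{-1/2})^{-1}\le CM$. By Markov's inequality, the integral in (F2) is at most $M^3$ except with probability $O(M^{-2})$.

Now condition on $u$ and apply Theorem 3.1 with the enlarged parameter. The enlarged prior contains $f/\|u\|$ and $g$ for all $f,g\in\mathcal P$. ∎

## 5 Conclusion

Random dictionaries are not needed for sparse blind deconvolution to be well posed at near optimal sample complexity. A random spike train can be separated from any admissible filter with almost twice as many taps, with neither support known. The ambiguous pairs of [7] are therefore not representative of this model.

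Our decoder searches over supports, and we do not know whether polynomial time recovery is possible in the full range of Theorem 3.1. We have not optimized the logarithmic factors. Subsampling in time for sufficiently spread filters also remains open.

## Appendix: Proof of Lemma 4.1

(a) Apply Bernstein's inequality and a union bound. The relevant sums have the following variances and bounds on their summands.

| Sum | Variance at most | Summands at most |
|---|---|---|
| $\lvert T\rvert$ | $s$ | $1$ |
| $\hat v(\chi)$ | $1$ | $M/\sqrt s$ |
| $(u*\tilde v)(x)$ | $1/n$ | $M/\sqrt s$ |
| $\widehat{v^2}(\chi)$ | $M^2/s$ | $M^2/s$ |

The last sum has mean one at the trivial character and mean zero at all others.

(b) The intersection has size $\sum_y\varepsilon_y\varepsilon_{y-x}$, with mean $s^2/n$. Each summand shares variables with at most two others. So the summands split into three families of independent variables. Chernoff's bound gives a total of at most $2s^2/n+CM^2\lesssim s/\Delta$.

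(c) The expected number of $x\in T$ with $|\xi_x|\le\theta/(64M)$ is at most $\theta s/64$. With high probability there are at most $\theta s/16$ such points. Every $J$ in the statement then contains at least $\theta s/16$ points at which $|v|\gtrsim s^{-1/2}$.

(d) This is a form of the uncertainty principle of [14]. We include a proof in the style of [15, 16]. By translation, it suffices to treat $x=0$. We allow $w$ to be complex and normalize it so that $\int|\hat w|\,d\mu=1$. Then $\|w\|_\infty\le1$, and Cauchy–Schwarz gives $1\le\mu(B)\|w\|^2$.

For dyadic $\gamma\in[1/(2n),1]$, use (M) on the dual group to approximate $w$ uniformly within $\gamma/4$ by some $w'$. The set $E=\{|w'|>3\gamma/4\}$ lies between $\{|w|>\gamma\}$ and $\{|w|>\gamma/2\}$. It belongs to a deterministic family of logarithmic size $\lesssim\gamma^{-2}$. By (4),
$$
\gamma^2\,|T\cap\{|w|>\gamma\}|\lesssim(s/n)\|w\|^2+1.
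$$
Sum over $\gamma$. Entries below $1/n$ contribute at most $1/n$, so
$$
\|w_T\|^2\lesssim(s/n)\|w\|^2+1\le(s/n+\mu(B))\|w\|^2.
$$
The dual statement follows by taking adjoints. ∎
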